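\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Sp}{\mathsf S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \emph{#1}\par\smallskip}

\title{Logarithmic Sobolev and Gagliardo-Nirenberg-Sobolev constants\\ along Wasserstein geodesics on the line:\\ the exact range of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square roots of the optimal constants in the Poincar\'e and Talagrand inequalities are convex along the Wasserstein geodesics of the real line. We settle the corresponding question for the logarithmic Sobolev inequality, and for the whole family of interpolation inequalities with exponent $p\ge1$ in which it is the case $p=2$. Convexity holds for all pairs of probability measures if and only if $p=1$ or $p\ge5$. In particular it fails for the logarithmic Sobolev constant, even for smooth positive densities on compact intervals.

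We also prove that, for every $p$, the convexity inequality holds up to the factor $(1+\sqrt p)/2$. The positive results rely on the transport of the derivative of a test function. The counterexamples come from an asymptotic analysis on a three-point space.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

Three types of functional inequalities are commonly used to quantify the concentration of a probability measure:

(a) \emph{Poincar\'e inequalities} bound the variance by the Dirichlet integral. They amount to a linear spectral problem.

(b) \emph{Talagrand inequalities} bound a transport cost by the relative entropy.

(c) \emph{Logarithmic Sobolev inequalities}, and more generally \emph{Gagliardo-Nirenberg-Sobolev interpolation inequalities}, bound a nonlinear entropy by the Dirichlet integral.

\medskip
It is natural to ask how the optimal constants behave along the displacement interpolation of R.~McCann~\cite{McCann}. On the line, let $Q_0$ and $Q_1$ be the quantile functions of two probability measures $\mu_0$ and $\mu_1$. Their \emph{monotone interpolation} is the family $(\mu_t)_{t\in[0,1]}$ with quantile functions
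\[
Q_t=(1-t)\,Q_0+t\,Q_1\,.
\]
When second moments are finite, this is the geodesic for the quadratic Wasserstein distance.

Motivated by Brunn-Minkowski inequalities, G.~Aishwarya and L.~Rotem proved in \cite[Theorem~4.11]{AR} that the square root of the Poincar\'e constant is convex in $t$, for symmetric measures and odd functions. H.~Malamut raised the broader question of interpolating the constants of other functional inequalities: see \cite[Section~1]{GMW}. In~\cite{GMW}, N.~Gozlan, H.~Malamut and I.~Waldspurger established convexity for arbitrary measures on the line in cases (a) and (b), including $\mathrm L^p$ Poincar\'e inequalities. They also showed that these inequalities can be lost altogether along a geodesic in the plane. For general measures, the question is therefore a one-dimensional one.

Case (c) is not covered by these results. In (a) and (b) the constant is a supremum of seminorms of the quantile function, and this is the source of convexity. The purpose of this paper is to give a complete answer in case (c), where the argument is not available.

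\medskip
For a bounded function $f$ on a probability space with measure $\mu$, let
\[
\E_p^\mu[f]:=\frac{\|f\|_p^2-\|f\|_2^2}{p-2}\quad\mbox{if}\quad p\in[1,2)\cup(2,\infty)\,,\qquad
\E_2^\mu[f]:=\frac12\int f^2\,\log\Big(\frac{f^2}{\|f\|_2^2}\Big)\,d\mu\,,
\]
where $\|\cdot\|_p$ is the norm of $\mathrm L^p(\mu)$. These functionals are non-negative and two-homogeneous. They vanish on constants and depend continuously on $p$. Indices are dropped when there is no ambiguity. If $\mu$ is a probability measure on $\R$, we denote by $\Sp_p(\mu)$ the smallest non-negative constant such that
\begin{equation}\label{GNS}
\E_p^\mu[f]\le\Sp_p(\mu)^2\int_\R|f'|^2\,d\mu
\end{equation}
for all $f\in C^1(\R)$ with compactly supported derivative. We set $\Sp_p(\mu)=\infty$ if there is no such constant.

The case $p=2$ is the logarithmic Sobolev inequality of L.~Gross~\cite{Gross}. The range $1\le p\le2$ was introduced by W.~Beckner~\cite{Beckner89} for the Gaussian measure. For $p>2$, \eqref{GNS} has the form of the sharp interpolation inequalities on the sphere~\cite{BVV,Beckner93}. Since $\E_1[f]=\Var(|f|)$, the number $\Sp_1(\mu)^2$ is the Poincar\'e constant. The expansion $\E_p[1+s\,h]=s^2\Var(h)+o(s^2)$ gives
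\begin{equation}\label{Linearization}
\Sp_1(\mu)\le\Sp_p(\mu)\,.
\end{equation}
A dilation of $\mu$ by a factor $\lambda>0$ multiplies $\Sp_p(\mu)$ by $\lambda$. Our main result is the following.

\begin{thm}\label{Thm:Main}
Let $p\in[1,\infty)$. The inequality
\begin{equation}\label{Convexity}
\Sp_p(\mu_t)\le(1-t)\,\Sp_p(\mu_0)+t\,\Sp_p(\mu_1)\quad\forall\,t\in(0,1)
\end{equation}
holds for all probability measures $\mu_0$ and $\mu_1$ on $\R$ if and only if
\[
p=1\quad\mbox{or}\quad p\ge5\,.
\]
For any $p\in(1,5)$, it fails for two measures with smooth positive densities on compact intervals.
\end{thm}

The case $p=1$ is due to~\cite{GMW}. To our knowledge, all other cases are new. The case $p=2$ separates the logarithmic Sobolev inequality from the Talagrand and Poincar\'e inequalities, both of which it implies. Our second result bounds the defect of convexity.

\begin{thm}\label{Thm:Defect}
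For any $p\in[1,\infty)$, any probability measures $\mu_0$, $\mu_1$ on $\R$ and any $t\in(0,1)$, we have
\begin{equation}\label{Defect}
\Sp_p(\mu_t)\le(1-t)\,\Sp_p(\mu_0)+\sqrt p\;t\,\Sp_p(\mu_1)\,.
\end{equation}
As a consequence,
\begin{equation}\label{DefectSym}
\Sp_p(\mu_t)\le\frac{1+\sqrt p}2\,\Big((1-t)\,\Sp_p(\mu_0)+t\,\Sp_p(\mu_1)\Big)\,.
\end{equation}
\end{thm}

For the logarithmic Sobolev inequality the factor is $(1+\sqrt2)/2<1.21$. In that case, a bound with a larger universal factor can also be read from the two-sided criterion of S.~Bobkov and F.~G\"otze~\cite{BG}. The asymmetric form \eqref{Defect} can be iterated, which gives an estimate for Wasserstein barycenters that does not depend on the number of measures.

\begin{cor}\label{Cor:Bary}
Let $\mu_1,\dots,\mu_k$ have quantile functions $Q_1,\dots,Q_k$. Let $\mu$ have quantile function $\sum_i\lambda_i\,Q_i$, with $\lambda_i>0$. Then
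\[
\Sp_p(\mu)\le\sqrt p\,\sum_{i=1}^k\lambda_i\,\Sp_p(\mu_i)\,.
\]
If $p\ge5$, the factor $\sqrt p$ can be replaced by $1$.
\end{cor}

Section~\ref{Sec:Transport} contains our two tools and the proof of Theorem~\ref{Thm:Defect}. Convexity for $p\ge5$ is proved in Section~\ref{Sec:Convexity}, and the counterexamples are constructed in Section~\ref{Sec:Optimality}. A localization estimate is postponed to Appendix~\ref{Sec:Appendix}.

\section{Transport of derivatives and semiconcavity}\label{Sec:Transport}

\subsection{Transport of derivatives}

The idea of transporting the derivative of a test function, rather than the function, comes from \cite{AR} and \cite[Section~4]{GMW}. We need a version with no regularity assumption on the measures.

\begin{lem}\label{Lem:Transport}
Let $\mu$ be a probability measure on $\R$, let $T:\R\to\R$ be non-decreasing and Lipschitz, and assume that $\nu=T_\#\mu$ satisfies $\Sp_p(\nu)<\infty$. Let $g$ be a bounded Borel function with compact support. If $F$ is Lipschitz and $F'=g\,T'$ almost everywhere, then
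\[
\E_p^\mu[F]\le\Sp_p(\nu)^2\int_\R g^2\,d\mu\quad\mbox{and}\quad\Var_\mu(F)\le\Sp_1(\nu)^2\int_\R g^2\,d\mu\,.
\]
\end{lem}

\begin{proof}
Set $G(z)=g(x)$ if $T^{-1}(\{z\})$ is a single point $x$, and $G(z)=0$ otherwise. This is a bounded Borel function with compact support, and $|G\circ T|\le|g|$. We have $G\circ T=g$ outside of the countably many intervals on which $T$ is constant. Hence $F'=(G\circ T)\,T'$ almost everywhere. By a change of variables, $F=\varphi\circ T$ for some primitive $\varphi$ of~$G$.

Take continuous functions $G_n$, supported in a fixed compact set, which converge to $G$ in $\mathrm L^2(dx+d\nu)$. Suitable primitives $\varphi_n$ converge uniformly to $\varphi$. Writing \eqref{GNS} for $\varphi_n$ and passing to the limit, we get
\[
\E_p^\mu[F]=\E_p^\nu[\varphi]\le\Sp_p(\nu)^2\int_\R G^2\,d\nu\le\Sp_p(\nu)^2\int_\R g^2\,d\mu\,.
\]
The second estimate is the case $p=1$ applied to $F+c$, with $c$ large enough that $F+c\ge0$.
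\end{proof}

The lemma will be used with the following maps. Fix $t\in(0,1)$. For $u<v$ we have
\[
0\le(1-t)\,\big(Q_0(v)-Q_0(u)\big)\le Q_t(v)-Q_t(u)\,.
\]
The relation $T_0\circ Q_t=Q_0$ thus defines a map on the range of $Q_t$ with slopes in $[0,\frac1{1-t}]$. We extend it by continuity to the closure of the range, affinely on the bounded gaps, and by constants on the unbounded ones. We then define $T_1$ by
\begin{equation}\label{Maps}
(1-t)\,T_0(x)+t\,T_1(x)=x\,.
\end{equation}
Its slopes are in $[0,\frac1t]$. For any $s\in[0,1]$, the map $T_s:=(1-s)\,T_0+s\,T_1$ is non-decreasing and Lipschitz, and
\begin{equation}\label{Ts}
(T_s)_\#\mu_t=\mu_s\,,\qquad T_s'=1+(s-t)\,\xi\quad\mbox{a.e.}
\end{equation}
Here $\xi$ is a bounded Borel representative of $T_1'-T_0'$, defined everywhere.

\subsection{Semiconcavity of the entropy}

The functional $\sqrt{\E_p}$ is not a seminorm. The next estimate replaces the triangle inequality.

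\begin{lem}\label{Lem:Triangle}
Let $p\ge1$. For any bounded functions $f$ and $h$ on a probability space,
\[
\Big|\sqrt{\E_p[f+h]}-\sqrt{\E_p[f]}\,\Big|\le\sqrt{\mathcal M[h]}\quad\mbox{where}\quad\mathcal M[h]:=(p-1)\,\E_p[h]+\|h\|_2^2\,.
\]
\end{lem}

\begin{proof}
We use the sharp uniform smoothness and convexity inequalities in $\mathrm L^p$ (see~\cite{BCL}):
\[
\|f+h\|_p^2+\|f-h\|_p^2-2\,\|f\|_p^2\le2\,(p-1)\,\|h\|_p^2\quad\mbox{if}\quad p\ge2\,,
\]
with the reverse inequality if $1\le p\le2$. Subtract the parallelogram identity in $\mathrm L^2$ and divide by $p-2$. In both cases we find that
\[
\E_p[f+h]+\E_p[f-h]-2\,\E_p[f]\le2\,\frac{(p-1)\,\|h\|_p^2-\|h\|_2^2}{p-2}=2\,\mathcal M[h]\,.
\]
The case $p=2$ follows by continuity.

Let $\phi(s):=\E_p[f+s\,h]$ and $M:=\mathcal M[h]$. By homogeneity, the continuous function $\phi(s)-M\,s^2$ is midpoint concave, hence concave on $\R$. For some $\beta\in\R$ we therefore have
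\[
0\le\phi(s)\le\phi(0)+\beta\,s+M\,s^2\quad\forall\,s\in\R\,.
\]
This forces $\beta^2\le4\,M\,\phi(0)$, so that $\phi(1)\le\big(\sqrt{\phi(0)}+\sqrt M\,\big)^2$. We conclude by exchanging the roles of $f$ and $f+h$.
\end{proof}

When $f$ is constant and $p=2$, the lemma reduces to a classical estimate of O.~Rothaus~\cite{Rothaus}.

\subsection{Proof of Theorem~\ref{Thm:Defect}}

We may assume that $\Sp_p(\mu_0)$ and $\Sp_p(\mu_1)$ are finite. All norms and entropies are taken with respect to $\mu_t$. Let $f$ be a test function. By \eqref{Maps} we can write
\[
f=(1-t)\,F_0+t\,F_1\quad\mbox{with}\quad F_i'=f'\,T_i'\quad\mbox{and}\quad\int_\R F_1\,d\mu_t=0\,.
\]
Lemma~\ref{Lem:Transport} and \eqref{Linearization} give
\[
\E_p[F_0]\le\Sp_p(\mu_0)^2\,\|f'\|_2^2\quad\mbox{and}\quad\mathcal M[F_1]\le p\,\Sp_p(\mu_1)^2\,\|f'\|_2^2\,.
\]
According to Lemma~\ref{Lem:Triangle},
\[
\sqrt{\E_p[f]}\le(1-t)\,\sqrt{\E_p[F_0]}+t\,\sqrt{\mathcal M[F_1]}\,,
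\]
which proves \eqref{Defect}. Averaging with the same estimate for the reversed interpolation yields \eqref{DefectSym}.\qed

\section{Convexity in the case $p\ge5$}\label{Sec:Convexity}

Let $p\ge5$ and $\sigma(s):=\Sp_p(\mu_s)$. We may assume that $\sigma(0)$ and $\sigma(1)$ are finite, so that $\sigma$ is finite on $[0,1]$ by Theorem~\ref{Thm:Defect}. If $\sigma(t)=0$ for some $t\in(0,1)$, then $\mu_t$ is a Dirac mass. The functions $Q_0$ and $Q_1$ are then constant and there is nothing to prove. Hence we also assume that $\sigma>0$ on $(0,1)$.

\step{The function $\sigma$ is locally Lipschitz in $(0,1)$ and upper semicontinuous at the endpoints.}

Let $0\le r<s\le1$. The measure $\mu_s$ lies on the monotone interpolation between $\mu_r$ and $\mu_1$, and $\mu_r$ lies on the one between $\mu_s$ and $\mu_0$. Thus \eqref{Defect} gives
\[
\sigma(s)\le\sigma(r)+\sqrt p\,\frac{s-r}{1-r}\,\sigma(1)\quad\mbox{and}\quad\sigma(r)\le\sigma(s)+\sqrt p\,\frac{s-r}s\,\sigma(0)\,.
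\]
Both properties follow.

\step{The midpoint inequality holds up to a cubic error.}

Fix $t\in(0,1)$. Norms and entropies refer to $\mu_t$, and $C$ denotes constants which depend neither on the small parameter $\delta>0$ nor on the test function. Let
\[
\sigma_\pm:=\sigma(t\pm\delta)\,,\quad m:=\frac{\sigma_++\sigma_-}2\,,\quad\theta_\pm:=\fr{\sigma_\pm}{2\,m}\,,\quad\tau_\pm:=\frac m{\sigma_\pm}\,(1\pm\delta\,\xi)\,.
\]
Since $\sigma$ is positive and Lipschitz near $t$, we have
\begin{equation}\label{Weights}
\theta_++\theta_-=1\,,\qquad\theta_+\,\tau_++\theta_-\,\tau_-=1\,,\qquad|\tau_\pm-1|\le C\,\delta\,.
\end{equation}
By \eqref{Ts}, $\tau_\pm$ is the derivative of the map $(m/\sigma_\pm)\,T_{t\pm\delta}$. This map pushes $\mu_t$ forward to a measure whose constant $\Sp_p$ is equal to $m$. Moreover, Theorem~\ref{Thm:Defect} with $p=1$ and \eqref{Linearization} show that
\begin{equation}\label{Poincare}
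\Sp_1(\mu_t)\le\tfrac12\,\big(\Sp_1(\mu_{t+\delta})+\Sp_1(\mu_{t-\delta})\big)\le m\,.
\end{equation}

Given a test function $f$, define two Lipschitz functions $h_\pm$ by
\[
h_\pm'=\frac32\,(\tau_\pm-1)\,f'\,,\qquad\int_\R h_\pm\,d\mu_t=0\,.
\]
By \eqref{Weights}, $\theta_+\,h_++\theta_-\,h_-=0$. Hence
\[
\|f\|_p^2\le\sum_\pm\theta_\pm\,\|f+h_\pm\|_p^2\quad\mbox{and}\quad\|f\|_2^2=\sum_\pm\theta_\pm\,\big(\|f+h_\pm\|_2^2-\|h_\pm\|_2^2\big)\,.
\]
Since $p>2$, this implies
\begin{equation}\label{Splitting}
\E_p[f]\le\sum_\pm\theta_\pm\,\Big(\E_p[f+h_\pm]+\frac{\|h_\pm\|_2^2}{p-2}\Big)\,.
\end{equation}
We have $(f+h_\pm)'=g_\pm\,\tau_\pm$ with $g_\pm=\frac{3\,\tau_\pm-1}{2\,\tau_\pm}\,f'$, so that Lemma~\ref{Lem:Transport} gives
\[
\E_p[f+h_\pm]\le m^2\int_\R\frac{(3\,\tau_\pm-1)^2}{4\,\tau_\pm^2}\,|f'|^2\,d\mu_t\,.
\]
The same lemma with $T(x)=x$, together with \eqref{Poincare}, gives
\[
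\|h_\pm\|_2^2\le\frac94\,m^2\int_\R(\tau_\pm-1)^2\,|f'|^2\,d\mu_t\,.
\]
We insert these bounds in \eqref{Splitting} and use $\frac1{p-2}\le\frac13$. The result is
\[
\E_p[f]\le m^2\int_\R\big(\theta_+\,\psi(\tau_+)+\theta_-\,\psi(\tau_-)\big)\,|f'|^2\,d\mu_t\,,
\]
where
\[
\psi(\tau):=\frac{(3\,\tau-1)^2}{4\,\tau^2}+\frac34\,(\tau-1)^2=\tau+\frac{(\tau-1)^3\,(3\,\tau-1)}{4\,\tau^2}\,.
\]
By \eqref{Weights}, $\theta_+\,\psi(\tau_+)+\theta_-\,\psi(\tau_-)\le1+C\,\delta^3$. Taking the supremum over $f$, we obtain
\begin{equation}\label{Midpoint}
\sigma(t)\le\frac{\sigma(t+\delta)+\sigma(t-\delta)}2+C\,\delta^3\,.
\end{equation}

\step{The function $\sigma$ is convex.}

Let $A$ be an affine function and $\eta>0$. By \eqref{Midpoint}, at any $t\in(0,1)$ the symmetric second difference of $s\mapsto\sigma(s)+\eta\,s^2-A(s)$ is positive for small $\delta$. This continuous function has therefore no local maximum in $(0,1)$. As $A$ is arbitrary, $\sigma(s)+\eta\,s^2$ lies below its chords. Letting $\eta\to0$, we find that $\sigma$ is convex in $(0,1)$. Upper semicontinuity at the endpoints then gives \eqref{Convexity}.\qed

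\begin{proof}[Proof of Corollary~\ref{Cor:Bary}]
Consider $\Sp_p$ as a function of the quantile function. By homogeneity, \eqref{Defect} reads $\Sp_p(Q+\widetilde Q)\le\Sp_p(Q)+\sqrt p\,\Sp_p(\widetilde Q)$, and \eqref{Convexity} is the same inequality without the factor $\sqrt p$. It is enough to add the terms $\lambda_i\,Q_i$ one at a time.
\end{proof}

\section{Optimality of the range: the case $1<p<5$}\label{Sec:Optimality}

Let $p\in(1,5)$. Throughout this section we assume, by contradiction, that \eqref{Convexity} holds for all pairs of measures with smooth positive densities on compact intervals.

\subsection{Reduction to a three-point space}

Let $a\in(0,1)$ and $b:=(1-a)/2$. Denote by $\pi$ the probability measure on three points with masses $(b,b,a)$. For $r=(r_1,r_2)\in(0,\infty)^2$, let $\mathsf N(r)$ be the best constant in
\begin{equation}\label{ThreePoint}
\E_p^\pi[f]\le\mathsf N(r)^2\,\Big(\frac{(f_2-f_1)^2}{r_1^2}+\frac{(f_3-f_2)^2}{r_2^2}\Big)\quad\forall\,f\in\R^3\,.
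\end{equation}
It is finite by Lemma~\ref{Lem:Triangle}.

\step{The function $\mathsf N$ is convex.}

Take a smooth function $\chi\ge0$ supported in $[-1,1]$, with $\int\chi^2\,du=1$. For small $\delta>0$, the functions
\[
\chi_i(u):=\delta^{-1/2}\,\chi\big((u-i\,b)/\delta\big)\,,\quad i=1,\,2\,,
\]
are orthonormal in $\mathrm L^2(0,1)$. Let $\mu_{r,\delta}$ be the measure whose quantile function $Q$ satisfies
\[
Q(0)=0\,,\qquad Q'=\delta+r_1\,\chi_1+r_2\,\chi_2\,.
\]
It has a smooth positive density on a compact interval. Since $Q$ is affine in $r$, our assumption implies that $r\mapsto\Sp_p(\mu_{r,\delta})$ is convex. It remains to prove that this function converges to $\mathsf N$ as $\delta\to0$.

With $F=f\circ Q$ and $g=f'\circ Q$, we see that $\Sp_p(\mu_{r,\delta})$ is the supremum of $\sqrt{\E_p[F]}$, computed for Lebesgue's measure on $[0,1]$, over all
\[
F(u)=c+\int_0^ug\,Q'\,dv\,,\qquad c\in\R\,,\quad g\in C([0,1])\,,\quad\|g\|_2\le1\,.
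\]
Let $\gamma_i:=\int_0^1g\,\chi_i\,du$. Let $\widetilde F$ be the step function equal to $c$, $c+r_1\,\gamma_1$ and $c+r_1\,\gamma_1+r_2\,\gamma_2$ on $[0,b)$, $[b,2b)$ and $[2b,1]$ respectively. The pair $(\gamma_1,\gamma_2)$ ranges over the closed unit disc, so the supremum of $\sqrt{\E_p[\widetilde F]}$ is exactly $\mathsf N(r)$.

The difference $F-\widetilde F$ is bounded uniformly in $c$, $g$ and $\delta$. It is bounded by $\delta$ outside of a set of measure $4\,\delta$. Hence $\mathcal M[F-\widetilde F]\to0$ uniformly in $c$ and $g$, and the convergence follows from Lemma~\ref{Lem:Triangle}.

\step{A convex function of one variable.}

For $\kappa>0$, define
\[
\Gamma_a(\kappa):=\sup_{(x,y)\in\R^2}\Big(\E_p^\pi[(x,y,1+y)]-\kappa\,(x-y)^2\Big)\ge\mathsf e_a:=\E_p^\pi[(0,0,1)]>0\,.
\]
By homogeneity and continuity, it is enough to check \eqref{ThreePoint} when $f_3-f_2=1$. Hence $\mathsf N(r)\le1$ if and only if $r_2\le\Gamma_a(r_1^{-2})^{-1/2}$. Since $\{\mathsf N\le1\}$ is a convex set, the right-hand side is a concave function of $r_1$ on any interval where it is positive. Composing with the convex decreasing function $\rho\mapsto\rho^{-2}$, we obtain that
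\begin{equation}\label{GammaConvex}
r\mapsto\Gamma_a(r^{-2})\quad\mbox{is convex on any interval where it is finite.}
\end{equation}

\subsection{The limit of a light atom}

We shall contradict \eqref{GammaConvex} by letting $a\to0$. Let
\[
\varepsilon:=a^{1/p}\,,\qquad L:=\log(1/a)\,,\qquad q:=\min\{p,2\}\,.
\]
Then $\mathsf e_a=\frac{\varepsilon^2-a}{p-2}$ if $p\neq2$, and $\mathsf e_a=\frac12\,a\,L$ if $p=2$. The following estimate is proved in Appendix~\ref{Sec:Appendix}.

\begin{lem}\label{Lem:Localization}
Let $p>1$ and $\kappa_0>\frac14$. There is a constant $C$ such that, for any $a$ small enough, the condition
\begin{equation}\label{Competitor}
\E_p^\pi[(x,y,1+y)]-\kappa_0\,(x-y)^2\ge\mathsf e_a
\end{equation}
implies $|x|+|y|\le C\,\varepsilon^2$.
\end{lem}

\step{Expansion of the entropy.}

Let $x=\varepsilon^2X$, $y=\varepsilon^2\,Y$, $z=1+y$ and $f=(x,y,z)$. The following expansions are uniform for bounded $(X,Y)$. We have
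\[
\|f\|_p^2=\varepsilon^2\,z^2+\frac{\varepsilon^{p+2}}p\,\big(|X|^p+|Y|^p+o(1)\big)\,,\qquad\|f\|_2^2=a\,z^2+\frac{\varepsilon^4}2\,\big(X^2+Y^2+o(1)\big)\,.
\]
If $p=2$, then $\varepsilon^2=a$ and
\[
a\,z^2\,\log\frac{z^2}{\|f\|_2^2}=a\,z^2\,L+O(a^2)\,,\qquad x^2\,\log\frac{x^2}{\|f\|_2^2}=-\,a^2\,L\,X^2+O(a^2)\,,
\]
with a similar formula for $y$. In all cases we find that
\begin{equation}\label{Expansion}
\E_p^\pi[f]-\mathsf e_a=\lambda_a\,\varepsilon^4\,\Big(2\,Y-\frac{|X|^q+|Y|^q}q+o(1)\Big)\,,
\end{equation}
where
\[
\lambda_a:=\frac{\varepsilon^{p-2}}{2-p}\quad\mbox{if }p<2\,,\qquad\lambda_a:=\frac L2\quad\mbox{if }p=2\,,\qquad\lambda_a:=\frac1{p-2}\quad\mbox{if }p>2\,.
\]

\step{The limit problem.}

Let $I_p:=(0,\infty)$ if $p\le2$, and $I_p:=\big(0,2/\sqrt{p-2}\,\big)$ if $p>2$. Fix $R\in I_p$. Since $\lambda_a\to\infty$ when $p\le2$, there is in all cases some $\kappa_0>\frac14$ such that $\lambda_a/R^2\ge\kappa_0$ for small~$a$.

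The supremum which defines $\Gamma_a(\lambda_a/R^2)$ can then be restricted to the points satisfying~\eqref{Competitor}. By Lemma~\ref{Lem:Localization} it is finite, and \eqref{Expansion} shows that
\[
\lim_{a\to0}\frac{\Gamma_a(\lambda_a/R^2)-\mathsf e_a}{\lambda_a\,\varepsilon^4}=\Psi_q(R):=\max_{(X,Y)\in\R^2}\Big(2\,Y-\frac{|X|^q+|Y|^q}q-\frac{(X-Y)^2}{R^2}\Big)\,.
\]
As $\Gamma_a$ is non-increasing, $R\mapsto\Gamma_a(\lambda_a/R^2)$ is finite on any given compact subinterval of $I_p$ for small $a$. We deduce from \eqref{GammaConvex} that \emph{$\Psi_q$ is convex on $I_p$.}

\subsection{End of the proof of Theorem~\ref{Thm:Main}}

\step{Case $1<p\le2$.}

The function $\Psi_q$ is non-decreasing on $(0,\infty)$. Its limit at infinity is $\max_Y(2\,Y-|Y|^q/q)$, which is finite because $q>1$. This value is not reached at any finite $R$, as this would require $X=0$, $Y\neq0$ and $X=Y$. Hence $\Psi_q$ is non-decreasing, bounded and not constant on a half-line. It cannot be convex.

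\step{Case $2<p<5$.}

Here $q=2$. Optimizing in $X$ and then in $Y$, we obtain
\[
\Psi_2(R)=\max_Y\Big(2\,Y-\frac{Y^2}2-\frac{Y^2}{R^2+2}\Big)=2-\frac4{R^2+4}\,,\qquad\Psi_2''(R)=\frac{8\,(4-3\,R^2)}{(R^2+4)^3}\,.
\]
Thus $\Psi_2$ is strictly concave in the range
\[
\frac43<R^2<\frac4{p-2}\,,
\]
which is not empty precisely because $p<5$.

\medskip
In both cases we have reached a contradiction. Together with Section~\ref{Sec:Convexity} and the case $p=1$ of Theorem~\ref{Thm:Defect}, this completes the proof of Theorem~\ref{Thm:Main}.\qed

\section{Concluding remarks}\label{Sec:Conclusion}

The exponent $5$ arises twice, through independent computations. In Section~\ref{Sec:Convexity}, one could use $h_\pm'=\alpha\,(\tau_\pm-1)\,f'$ with an arbitrary $\alpha$. The coefficient of $(\tau-1)^2$ in the resulting function $\psi$ is
\[
(\alpha-1)\,(\alpha-3)+\frac{\alpha^2}{p-2}\,.
\]
For $p>2$, it can be made non-positive if and only if $p\ge5$, and $\alpha=3/2$ is the only choice when $p=5$. The plain transport of the derivative, which suffices for the Poincar\'e inequality, corresponds to $\alpha=1$ and always leaves a positive error.

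The counterexamples saturate the use of the Poincar\'e inequality in~\eqref{Splitting}. The optimal function concentrates on a light atom and almost vanishes on the rest of the space. The endpoint of $I_p$ is the value at which the Poincar\'e constant of that remaining part reaches the constant of the whole space.

Two questions are left open. We do not know the best factor in \eqref{DefectSym} for $1<p<5$: our results only place it in $\big(1,\frac{1+\sqrt p}2\big]$. Also, our counterexamples are not log-concave, and we do not determine the range of validity of \eqref{Convexity} within the class of log-concave measures.

\appendix
\section{Proof of the localization estimate}\label{Sec:Appendix}

We prove Lemma~\ref{Lem:Localization}. All limits are taken as $a\to0$, uniformly over the points $(x,y)$ satisfying~\eqref{Competitor}. The positive constants $c$ and $C$ do not depend on $a$, $x$ or $y$. Let
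\[
z:=1+y\,,\qquad d:=|x-y|\,,\qquad w:=\Big(\frac{|x|^p+|y|^p}2\Big)^{1/p}.
\]
Notice that $\big||z|-w\big|\le1+d$ and $\max\{|x|,|y|\}\le2\,w$. Our goal is to show that $w\le C\,\varepsilon^2$.

\step{Reduction to two points.}

Denote by $e(w,z)$ the functional $\E_p$ on two points with masses $(1-a,a)$, so that $\mathsf e_a=e(0,1)$. Denote by $\bar e(x,y)$ the same functional for the masses $(\frac12,\frac12)$. It follows from the definitions that
\[
\E_p^\pi[(x,y,z)]=e(w,|z|)+(1-a)\,\bar e(x,y)\,.
\]
Lemma~\ref{Lem:Triangle}, applied with a constant function $f$, gives
\[
\bar e(x,y)\le\tfrac14\,d^2\quad\mbox{and}\quad e(w,|z|)\le\big((p-1)\,\mathsf e_a+a\big)\,(1+d)^2\,.
\]
Thus \eqref{Competitor} implies
\begin{equation}\label{TwoPoint}
e(w,|z|)\ge\mathsf e_a+\big(\kappa_0-\tfrac14\big)\,d^2\,.
\end{equation}
Since $\mathsf e_a\to0$, we get $d^2=o(1)\,(1+d)^2$, and so $d\to0$.

\step{We have $w\to0$.}

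Assume that $w\ge\eta>0$ along a sequence. Then $s:=|z|/w$ remains in $[0,S]$, with $S:=1+2/\eta$. A Taylor expansion in $a$ gives, uniformly on this interval,
\[
e(1,s)=a\,j(s)+O\big(a^2\,(s-1)^2\big)\,,\qquad j(s):=\frac{\frac2p\,(s^p-1)-(s^2-1)}{p-2}\,,
\]
with $j(s)=\frac12\,(s^2\log s^2-s^2+1)$ if $p=2$. We have $j(1)=j'(1)=0$, and $j''$ is increasing. Hence $j(s)\le\frac12\,j''(S)\,(s-1)^2$. Using $w\,|s-1|\le1+d$ and \eqref{TwoPoint}, we obtain
\[
\lim_{a\to0}\frac{\mathsf e_a}a\le\frac12\,j''(S)\,.
\]
If $p\ge2$, the left-hand side is infinite. If $p<2$, it is equal to $\frac1{2-p}$, while the right-hand side is $\frac{1-(p-1)\,S^{p-2}}{2-p}$. Both cases are contradictory.

\step{The rate of convergence.}

We now know that $z\to1$ and $\omega:=w/z\to0$. Let $\ell:=\mathsf e_a-e(\omega,1)$. By \eqref{TwoPoint} and homogeneity,
\begin{equation}\label{Loss}
\ell\le(1-z^{-2})\,\mathsf e_a\le C\,\mathsf e_a\,\omega\,.
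\end{equation}
It remains to deduce that $\omega\le C\,\varepsilon^2$. We may assume that $\omega>0$.

\medskip\noindent\emph{Case $p>2$.} The function $1+s^2-(1+s^p)^{2/p}$ is positive on $(0,\infty)$. It is equivalent to $s^2$ at $0$ and tends to $1$ at infinity. Hence
\[
(p-2)\,\ell\ge\varepsilon^2+\omega^2-(\varepsilon^p+\omega^p)^{2/p}-a\,\omega^2\ge c\,\min\{\varepsilon^2,\omega^2\}\,,
\]
the term $a\,\omega^2$ being negligible. Since $\mathsf e_a\le C\,\varepsilon^2$, \eqref{Loss} gives $\min\{\varepsilon^2,\omega^2\}\le C\,\varepsilon^2\,\omega$. As $\omega\to0$, this means that $\omega\le C\,\varepsilon^2$.

\medskip\noindent\emph{Case $1<p<2$.} In the same way, $(1+s^p)^{2/p}-1-s^2\ge c\,\min\{s^p,s^{2-p}\}$ on $(0,\infty)$. With $\tilde\omega:=(1-a)^{1/p}\,\omega$, we get
\[
(2-p)\,\ell\ge(\varepsilon^p+\tilde\omega^p)^{2/p}-\varepsilon^2-\tilde\omega^2-C\,a\,\omega^2\ge c\,\min\big\{\varepsilon^{2-p}\,\omega^p,\;a\,\omega^{2-p}\big\}\,.
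\]
The minimum is given by the first term if $\omega\le\varepsilon$ and by the second one otherwise, and $a\,\omega^2$ is negligible in both ranges. By \eqref{Loss}, this minimum is at most $C\,a\,\omega$. The alternative $\omega^{2-p}\le C\,\omega$ is excluded because $\omega\to0$ and $p>1$. Thus $\omega^{p-1}\le C\,\varepsilon^{2\,(p-1)}$, as claimed.

\medskip\noindent\emph{Case $p=2$.} With $v:=(1-a)\,\omega^2$, a direct computation and \eqref{Loss} give
\[
2\,\ell=a\,\log\Big(1+\frac va\Big)+v\,\log\Big(1+\frac av\Big)+v\,\log(1-a)\le C\,a\,L\,\omega\,.
\]
Suppose that $v\ge a$. The third term is then negligible with respect to the first one, so that $\log(1+v/a)\le C\,L\,\omega$. This gives successively $\omega\ge c/L$, then $\log(1+v/a)\ge L/2$, and finally $\omega\ge c$, a contradiction.

Hence $v<a$. The sum of the first and third terms is now non-negative, and we are left with $\omega\,\log(1+a/v)\le C\,a\,L$. This gives successively $\omega\le C\,a\,L$, then $\log(1+a/v)\ge L/2$, and finally $\omega\le C\,a=C\,\varepsilon^2$.\qed

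\begin{thebibliography}{99}

\bibitem{AR} G.~Aishwarya and L.~Rotem, \emph{New Brunn-Minkowski and functional inequalities via convexity of entropy}, arXiv:2311.05446.

\bibitem{BCL} K.~Ball, E.~A.~Carlen and E.~H.~Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem{Beckner89} W.~Beckner, \emph{A generalized Poincar\'e inequality for Gaussian measures}, Proc. Amer. Math. Soc. 105 (1989), 397--400.

\bibitem{Beckner93} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{BVV} M.-F.~Bidaut-V\'eron and L.~V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

\bibitem{BG} S.~G.~Bobkov and F.~G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999), 1--28.

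\bibitem{GMW} N.~Gozlan, H.~Malamut and I.~Waldspurger, \emph{Functional inequalities along Wasserstein geodesics}, arXiv:2609.39252 (2026).

\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{McCann} R.~J.~McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{Rothaus} O.~S.~Rothaus, \emph{Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities}, J. Funct. Anal. 64 (1985), 296--313.

\end{thebibliography}
\end{document}
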